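\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\Sc}{\mathrm{Sc}}

\begin{document}

\title{On the problem of hearing a connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse spectral problem for connections asks whether a unitary
connection $\nabla$ over a given closed Riemannian manifold is determined,
up to gauge, by the spectrum of $\nabla^*\nabla$. The holonomy inverse
problem asks the same about the traces of its holonomies along closed
geodesics. Ceki\'c and Lefeuvre conjectured uniqueness on negatively curved
manifolds of odd dimension, assuming simple length spectrum in the first
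problem. We disprove both conjectures in every odd dimension $n\geq3$.
Every closed spin manifold of dimension $n\geq3$, with any metric, carries
inequivalent connections with the same spectrum and the same traces. For
$n=3$ they are $SU(2)$-connections. On every closed hyperbolic manifold of
dimension $n\geq 3$ we also find a non-trivial isospectral deformation of a
connection.
\end{abstract}

\section{Introduction}

We begin with the physical origin of the problem. Consider a quantum
particle with internal degrees of freedom that moves in a gauge field on a
closed Riemannian manifold $(M,g)$ of dimension $n$. The field is a unitary
connection $\nabla$ on a Hermitian vector bundle $E\to M$, and the energy
levels are the eigenvalues of the Bochner Laplacian
\[
\Delta=\nabla^*\nabla. \tag{1.1}
\]
At high energy the particle follows a geodesic $\gamma$, and its internal
state $\eta(t)\in E_{\gamma(t)}$ obeys the equation
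\[
\nabla_{\dot\gamma}\eta=0. \tag{1.2}
\]
If $\gamma$ is closed, the fundamental matrix of (1.2) over one period is
the holonomy along $\gamma$. Its trace is called the {\it Wilson loop}.

Let the metric be known. In the {\it spectral problem} one has to recover
$(E,\nabla)$, up to gauge, from the eigenvalues of (1.1) counted with
multiplicities. In the {\it holonomy problem} the data are the Wilson loops
of all primitive closed geodesics. The two problems are related by the wave
trace formula when the length spectrum is {\it simple}, i.e., when
geometrically distinct closed geodesics have distinct lengths.

Negative curvature is the natural setting in which to expect uniqueness. A
negatively curved metric has no non-trivial isospectral deformations
\cite{GK,CS}. The isospectral connections of Kuwabara \cite{Ku} come from
Sunada's covering construction, so the length spectrum is not simple there.
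Uniqueness in the holonomy problem is known to fail on surfaces \cite{P}
and in higher even dimensions \cite{CL2}. In the positive direction,
Ceki\'c and Lefeuvre proved local uniqueness near a generic connection on
Anosov manifolds of dimension $n\geq3$ \cite{CL1}, and global uniqueness
for bundles of low rank in negative curvature \cite{CL2}. These theorems
apply to the holonomy problem and, if the length spectrum is simple, to the
spectral problem. The same authors made two conjectures.

\medskip
\noindent{\bf Conjecture A} \cite[Section 1.2]{CL1}. {\it On a closed Anosov
manifold of odd dimension $n\geq3$, the Wilson loops determine the bundle
and the connection up to gauge. The genericity assumption in the local
theorem is unnecessary.}

\medskip
\noindent{\bf Conjecture B} \cite[Conjecture 1.2]{CL2}. {\it On a closed
negatively curved manifold of odd dimension with simple length spectrum,
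the spectrum of $(1.1)$ determines the bundle and the connection up to
gauge.}

\medskip
The second conjecture is stated both for unitary and for orthogonal
connections. A unitary connection always has the same spectrum as its
complex conjugate, and we do not count this as a counterexample. The
connections constructed below remain inequivalent as real orthogonal
connections.

Our main result, Theorem 3.1, shows that both conjectures are false in
every odd dimension $n\geq3$. No hypothesis on the metric can repair them,
because the counterexamples exist for {\it every} metric on a spin
manifold. Local uniqueness fails as well. For $n=3$ the bundle has rank
two, the first complex rank not covered by \cite[Theorem 1.1]{CL2}. Our
second construction, Theorem 5.1, gives a curve of pairwise inequivalent
connections with the same Wilson loops on an arbitrary closed manifold of
dimension $n\geq3$. On a hyperbolic manifold this curve is isospectral.
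Thus the rigidity theorem of \cite{GK,CS} has no analogue for connections.

The method has a parallel in the work of Novikov and Sharafutdinov \cite{NS} on
polarization tomography. They compare two transport equations through the
quotient of their fundamental matrices, which is a matrix function
$U(x,\xi)$ of a point and a direction. For small coefficients, the Pestov
identity shows that equal data force this quotient to be trivial, with one
exception. In dimension three, $U(x,\xi)$ may be a rotation about the axis
$\xi$ \cite[Section 4]{NS}. The exception is possible because operators
built algebraically from $\xi$ are parallel along geodesics.

A similar rotation, through the angle $\pi$, appears for equation (1.2). Its lift
to spinors is Clifford multiplication by $\xi$. This lift is linear in
$\xi$, so it is, up to the factor $i$, the principal symbol of a first
order differential operator $D$. We choose the lower order terms of $D$ so
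that both $D^*D$ and $DD^*$ are Bochner Laplacians up to the same additive
constant. The equivalence of the transport equations then becomes an exact
equality of spectra.

Several ingredients are classical. The comparison of $D^*D$ with $DD^*$ is
the commutation method \cite{De}. The two terms that we add to the spin
connection are Friedrich's modification \cite{F} and a torsion of vectorial
type \cite{AF}. The matrix lemma of Section 5 uses Moser's device of low
rank perturbations \cite{Mo}, and the deformation in it keeps the Gaudin
Hamiltonians \cite{Ga} constant.

Two questions are left open. We do not know whether isospectral pairs exist
on every manifold that has no finite spin cover, nor whether isospectral
{\it curves} exist when the length spectrum is simple.

Here is the plan. Section 2 fixes the notation and restates the holonomy
problem on the unit sphere bundle. Section 3 contains the main theorem. In
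Section 4 we prove a converse for $n=3$ and rank two: under a curvature
bound, our construction accounts for all non-uniqueness in the holonomy
problem. Deformations are the subject of Section 5.

\section{Setting of the problems and notation}

Manifolds are closed and connected, and all objects are smooth. We write
$\Omega M$ for the unit sphere bundle and $\pi_\xi$ for the orthogonal
projection of $T_xM$ onto $\xi^\bot$. The letters $e_1,\dots,e_n$ denote an
orthonormal basis of $T_xM$. When derivatives are taken, the basis is
extended to a frame whose covariant derivative vanishes at $x$. We
abbreviate $\nabla_{e_i}$ to $\nabla_i$.

The curvature of a connection is
$F(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $F_{ij}=F(e_i,e_j)$. The
Riemann tensor $R$ is defined by the same formula, so the sectional
curvature of the plane spanned by $e_1,e_2$ is
$K_{12}=\langle R(e_1,e_2)e_2,e_1\rangle$. The scalar curvature is $\Sc$.

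Two unitary connections are {\it gauge equivalent} if a unitary bundle
isomorphism covering the identity of $M$ carries one to the other. We call
them {\it essentially different} if not even a real-linear isomorphism does
so. Such an isomorphism conjugates the curvature operators and hence
preserves all the numbers
\[
\re\tr\,(F_{i_1j_1}\cdots F_{i_mj_m})(x). \tag{2.1}
\]
We will distinguish connections by means of these numbers.

Let $\nabla^1,\nabla^2$ be unitary connections on $E_1,E_2$. For a field of
operators $U(x,\xi):E_{1,x}\to E_{2,x}$ on $\Omega M$, let $HU$ be its
covariant derivative along the geodesic flow, taken in the induced
connection on $\mathrm{Hom}(E_1,E_2)$. If $U$ is unitary and
\[
HU=0\quad\mbox{on}\quad\Omega M, \tag{2.2}
\]
then $U(\gamma,\dot\gamma)$ maps solutions of (1.2) for $\nabla^1$ to
solutions for $\nabla^2$. The holonomies along every closed geodesic are
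then conjugate, and the Wilson loops coincide.

Suppose in particular that $\nabla^k=\nabla+A^k$, $k=1,2$, on one bundle,
where $A^k(\xi)$ is skew-Hermitian and linear in $\xi$. Suppose also that
$U(\gamma,\dot\gamma)$ is $\nabla$-parallel along every geodesic. Then
(2.2) reduces to the algebraic equation
\[
A^2(\xi)\,U(x,\xi)=U(x,\xi)\,A^1(\xi). \tag{2.3}
\]

Finally, with $A_i=A(e_i)$, the Bochner Laplacian of $\nabla+A$ is
\[
-\sum_i(\nabla_i+A_i)^2=\nabla^*\nabla-2\sum_iA_i\nabla_i
-\sum_i(\nabla_iA_i)-\sum_iA_i^2. \tag{2.4}
\]

\section{Spectral problem}

The simplest solution of (2.3) lives on the tangent bundle. Given a vector
field $a$, put $A(\xi)\eta=\langle\xi,\eta\rangle a-\langle a,\eta\rangle\xi$.
This operator depends on $a$ only through $\pi_\xi a$. Therefore
$U=1-2\pi_\xi$ conjugates $A(\xi)$ to $-A(\xi)$, and the connections
$\nabla\pm A$, with $\nabla$ the Levi-Civita connection, have the same
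Wilson loops. For $n=3$, this $U$ is the rotation about $\xi$ through the
angle $\pi$. To control the spectrum, we pass to spinors.

Assume that $M$ has a finite cover which is spin. Let $\Sigma\to M$ be the
direct image of the complex spinor bundle of the cover, and let $r$ be its
rank. If $M$ is spin, $\Sigma$ is just the spinor bundle. We recall its
standard properties, see \cite[Chapter II]{LM}. Tangent vectors act on
$\Sigma$ by skew-Hermitian operators, denoted by the same letters, and
\[
\xi\eta+\eta\xi=-2\langle\xi,\eta\rangle. \tag{3.1}
\]
This action is parallel for the spin connection $\nabla$, whose curvature is
\[
R^\Sigma_{ij}=\frac12\sum_{k<l}\langle R(e_i,e_j)e_k,e_l\rangle\,e_ke_l.
\tag{3.2}
\]
The Dirac operator $D_0=\sum e_i\nabla_i$ is elliptic and formally
self-adjoint. It satisfies the Schr\"odinger--Lichnerowicz formula
\[
D_0^2=\nabla^*\nabla+\tfrac14\Sc. \tag{3.3}
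\]

For a real function $\varphi$ and a real vector field $a$, define two
unitary connections on $\Sigma$ by
\[
\nabla^\pm=\nabla+A^\pm,\qquad
A^\pm(\xi)=-\varphi\,\xi\mp\tfrac12[\xi,a]=-\xi\,(\varphi\pm\pi_\xi a).
\tag{3.4}
\]
Denote their Bochner Laplacians by $\Delta^\pm$.

\begin{Theorem}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq3$ that has
a finite spin cover.

{\rm(i)} For any $\varphi$ and $a$, the holonomies of $\nabla^+$ and
$\nabla^-$ along every closed geodesic are conjugate.

{\rm(ii)} If, for some constant $\lambda$,
\[
\dv a=0,\qquad (n-1)\varphi^2+(n-2)|a|^2=\tfrac14\Sc+\lambda, \tag{3.5}
\]
then $\Delta^+$ and $\Delta^-$ have the same eigenvalues with the same
multiplicities.

{\rm(iii)} There exist solutions of $(3.5)$ for which $\nabla^+$ and
$\nabla^-$ are essentially different. Moreover, there is a unitary
connection on $\Sigma$ every $C^\infty$-neighborhood of which contains such
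a pair.
\end{Theorem}

Observe that (3.5) places no restriction on the metric. One may take any
divergence-free field $a$ and any sufficiently large $\lambda$, and then
solve the second equation for a smooth positive $\varphi$.

\medskip
{\bf Proof of Theorem 3.1.}
Let $U(x,\xi)$ be Clifford multiplication by the unit vector $\xi$. It is
unitary and $\nabla$-parallel along geodesics. Since $\xi$ anticommutes
with $\pi_\xi a$,
\[
A^-(\xi)\,\xi=-\xi(\varphi-\pi_\xi a)\xi=-\xi\xi(\varphi+\pi_\xi a)
=\xi\,A^+(\xi).
\]
This is (2.3), and (i) follows.

To prove (ii), introduce the operator
\[
D=D_0+\varphi+a,\qquad\mbox{with}\quad D^*=D_0+\varphi-a.
\]

\begin{Lemma}
For arbitrary $\varphi$ and $a$, put
$V=\frac14\Sc-(n-1)\varphi^2-(n-2)|a|^2$. Then
\[
D^*D=\Delta^++V-\dv a,\qquad DD^*=\Delta^-+V+\dv a. \tag{3.6}
\]
\end{Lemma}

We postpone the calculation and first complete the proof of the theorem.
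Under condition (3.5), the lemma gives
\[
\Delta^+=D^*D+\lambda,\qquad \Delta^-=DD^*+\lambda.
\]
For $\mu>0$, the operator $D$ maps $\ker(D^*D-\mu)$ isomorphically onto
$\ker(DD^*-\mu)$, with inverse $\mu^{-1}D^*$. For $\mu=0$, these two spaces
are $\ker D$ and $\ker D^*$. Their dimensions agree, because $D$ has the
same principal symbol as the self-adjoint operator $D_0$ and so has index
zero. This proves (ii).

We turn to (iii). Fix a point $x_0$ and an orthonormal basis
$e_1,\dots,e_n$ at it. Take the corresponding normal coordinates and
replace $x^1$ by $\int_0^{x^1}\sqrt{\det g}\,dx^1$. In the new coordinates
the Riemannian measure is $dx^1\cdots dx^n$, and still $\partial_i=e_i$ at
$x_0$. Let $\psi$ be a function that is compactly supported in the chart
and equals $x^1x^3$ near $x_0$. The field
\[
a_0=(\partial_3\psi)\,\partial_1-(\partial_1\psi)\,\partial_3
\]
is divergence-free on $M$. Near $x_0$ it equals
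$x^1\partial_1-x^3\partial_3$, so
\[
a_0=0,\quad\nabla_1a_0=e_1,\quad\nabla_2a_0=0\quad\mbox{at}\quad x_0.
\tag{3.7}
\]
Put $a=\varepsilon a_0$. The curvature of $\nabla^\pm$ is
$R^\Sigma_{ij}+\nabla_iA^\pm_j-\nabla_jA^\pm_i+[A^\pm_i,A^\pm_j]$. By (3.4)
and (3.7), at the point $x_0$ we have
\[
F^\pm_{12}=P\pm\varepsilon\,e_1e_2,\qquad
P=R^\Sigma_{12}-(\nabla_1\varphi)e_2+(\nabla_2\varphi)e_1+2\varphi^2e_1e_2.
\]
A product of one, two, or four distinct basis vectors anticommutes with
some $e_k$ and therefore has zero trace. Together with $(e_1e_2)^2=-1$ and
(3.2), this gives $\tr(Pe_1e_2)=r(\frac12K_{12}-2\varphi^2)$. Hence
\[
\tr\big((F^+_{12})^2\big)-\tr\big((F^-_{12})^2\big)
=2\varepsilon r\,(K_{12}-4\varphi^2)\quad\mbox{at}\quad x_0. \tag{3.8}
\]

Fix $\lambda$ so large that $\frac14\Sc+\lambda>0$ on $M$ and
$\Sc+4\lambda>(n-1)K_{12}$ at $x_0$. For small $\varepsilon$, the second
equation in (3.5) has a smooth positive solution
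$\varphi=\varphi_\varepsilon$, and $4\varphi_\varepsilon^2>K_{12}$ at
$x_0$. By (3.8), the connections $\nabla^\pm$ are essentially different
when $\varepsilon\neq0$. As $\varepsilon\to0$, both converge in $C^\infty$
to the connection $\nabla_\xi-\varphi_0\xi$. This proves the theorem.

\medskip
{\bf Proof of Lemma 3.2.}
Expanding the product and using (3.1) and (3.3), we obtain
\begin{align*}
D^*D={}&\nabla^*\nabla+\tfrac14\Sc
+\sum_i\big(2\varphi e_i+[e_i,a]\big)\nabla_i\\
&+\sum_ie_i(\nabla_i\varphi+\nabla_ia)+\varphi^2+|a|^2. \tag{3.9}
\end{align*}
The first sum is $-2\sum A^+_i\nabla_i$. Since
$e_i\nabla_ia=\frac12[e_i,\nabla_ia]-\langle e_i,\nabla_ia\rangle$, the
second sum is $-\sum(\nabla_iA^+_i)-\dv a$. Next, write $b_i=\pi_{e_i}a$.
Then
\[
(A^+_i)^2=e_i(\varphi+b_i)e_i(\varphi+b_i)
=e_i^2(\varphi-b_i)(\varphi+b_i)=-\varphi^2-|b_i|^2,
\]
so that
\[
-\sum_i(A_i^+)^2=n\varphi^2+(n-1)|a|^2.
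\]
Subtracting (2.4) from (3.9) now gives the first formula in (3.6). The
substitution $a\mapsto-a$ interchanges $D$ with $D^*$ and $\nabla^+$ with
$\nabla^-$, and gives the second formula.

\begin{Corollary}
Conjectures A and B are false in every odd dimension $n\geq3$, and
Conjecture B is false for orthogonal connections as well as for unitary
ones. For $n=3$ the conjectures fail on every manifold satisfying their
hypotheses. If this manifold is orientable, they already fail for
$SU(2)$-connections on the trivial bundle of rank two.
\end{Corollary}

{\bf Proof.}
Closed hyperbolic manifolds exist in every dimension, and each has a finite
spin cover by a theorem of Sullivan \cite{Su}, see also \cite{LR}. A
generic small perturbation of the hyperbolic metric is negatively curved,
hence Anosov, and has simple length spectrum \cite{Ab,An}. Theorem 3.1
applies to it. Passing to the underlying real bundles doubles all
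multiplicities, and the connections stay inequivalent. Finally, an
orientable three-manifold is parallelizable. The corresponding spinor
bundle is $M\times{\mathbb C}^2$, and the operators $A^\pm(\xi)$ are
traceless. A non-orientable three-manifold has a spin double cover.

\medskip
By part (iii) of the theorem, genericity cannot be removed from the local
results \cite[Theorem 1.1 and Corollary 1.2]{CL1} either.

\section{Three-dimensional case}

Let $M$ be an oriented three-manifold. By a {\it twisted spinor bundle} we
mean a Hermitian bundle of rank two with a skew-Hermitian action of $TM$
satisfying (3.1), together with a unitary connection $\nabla$ for which the
action is parallel. Such a bundle is the spinor bundle tensored with a line
bundle. Formula (3.4) and the proof of Theorem 3.1(i) remain valid for it.
We now show that, under a curvature bound, there is no other non-uniqueness
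in rank two. The operator norm is denoted by $\|\cdot\|$.

\begin{Theorem}
Let $(M,g)$ be a closed oriented three-manifold of negative curvature. Let
$\nabla^1,\nabla^2$ be unitary connections on bundles $E_1,E_2$ of rank two
whose curvatures satisfy
\[
\|F^1_{12}\|+\|F^2_{12}\|<2|K_{12}| \tag{4.1}
\]
for every orthonormal pair $e_1,e_2$ at every point. The connections have
the same Wilson loops if and only if either they are gauge equivalent, or
they are gauge equivalent respectively to the connections $\nabla^+$ and
$\nabla^-$ of $(3.4)$ on a twisted spinor bundle, for some $\varphi$ and
$a$.
\end{Theorem}

Condition (4.1) does allow counterexamples. On a hyperbolic three-manifold
$\|R^\Sigma_{12}\|=\frac12$, so (4.1) holds for the pair (3.4) whenever
$\varphi$ and $a$ are $C^1$-small. This includes the isospectral pairs with
$a=\varepsilon a_0$ and $\lambda=\frac32+C\varepsilon^2$, where
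$C>\max|a_0|^2$ and $\varepsilon>0$ is small. They are essentially
different by (3.8).

We use two known results. Both hold on every closed oriented manifold of
negative curvature.

\smallskip
(a) If two unitary connections have the same Wilson loops, then (2.2) has a
smooth unitary solution \cite[Theorem 1.3]{CL1}.

\smallskip
(b) Every smooth solution of (2.2) is a finite sum $U=U_0+\dots+U_k$, where
$U_m(x,\xi)$ is a harmonic homogeneous polynomial of degree $m$ in $\xi$
\cite[Theorem 1.3]{GPSU}.

\smallskip
\noindent The solution in (a) plays the role of the quotient of fundamental
matrices in \cite{NS}, and (b) is a consequence of the Pestov identity.

\medskip
{\bf Proof of Theorem 4.1.}
Only the necessity remains to be proved. Take $U$ from (a).

\begin{Lemma}
Under the hypotheses of the theorem, $U(x,\xi)=U_0(x)+c(\xi)$, where
$c(\xi)=U_1(x,\xi)$ is linear in $\xi$.
\end{Lemma}

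The lemma is proved at the end of the section. The part of (2.2) that is
odd in $\xi$ says that $U_0$ is parallel. In particular, its rank is
constant. If $U_0$ is invertible, then $U_0(U_0^*U_0)^{-1/2}$ is a gauge
equivalence. The odd part of the equation $U^*U=1$ is
$U_0^*c+c^*U_0=0$. Hence, for $|\xi|=1$, the operator $c(\xi)$ maps
$\ker U_0$ isometrically into $\ker U_0^*$. If $U_0$ had rank one, we would
obtain an injective real-linear map ${\mathbb R}^3\to{\mathbb C}$, which is
impossible. So we may assume that $U_0=0$.

The operators $c_i=c(e_i)$ are then unitary, and
$c_i^*c_j=-c_j^*c_i$, $c_ic_j^*=-c_jc_i^*$ for $i\neq j$. It follows that
the unitary operator $G=c_1c_2^*c_3$ equals its own antisymmetrization in
the three indices. It is therefore independent of the positive orthonormal
basis, and defines an isomorphism $E_1\to E_2$. The operator
$G^*c_1=c_3^*c_2$ is skew-Hermitian and unitary, and any unit vector can
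serve as $e_1$. Thus $\xi\mapsto G^*c(\xi)$ is a skew-Hermitian action of
$TM$ on $E_1$ satisfying (3.1). Identify $E_2$ with $E_1$ by means of $G$.
Then $U$ is Clifford multiplication by $\xi$.

Choose a unitary connection $\nabla$ for which this multiplication is
parallel. Such connections exist locally, and a partition of unity gives a
global one. The operators $i,e_1,e_2,e_3$ form a real basis of the
skew-Hermitian operators in a fiber. Therefore
\[
\nabla^k_\xi=\nabla_\xi+i\alpha_k(\xi)+T_k\xi,\qquad k=1,2,
\]
where $\alpha_k$ is a real 1-form, $T_k$ is an endomorphism of $TM$, and
the vector $T_k\xi$ acts by Clifford multiplication. Conjugation by a unit
vector $\xi$ sends a vector $\eta$ to $(1-2\pi_\xi)\eta$. So (2.3) means
that
\[
\alpha_1=\alpha_2,\qquad
(T_1+T_2)\xi=2\langle T_1\xi,\xi\rangle\,\xi\quad\mbox{for}\quad|\xi|=1.
\tag{4.2}
\]
We include $i\alpha_1$ in $\nabla$. By (4.2), every nonzero vector is an
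eigenvector of $T_1+T_2$, so $T_1+T_2=-2\varphi$ for a function $\varphi$.
By (4.2) again, $T_1+\varphi=-(T_2+\varphi)$ is skew-symmetric, i.e., it is
the vector product with some vector field. In rank two
$e_1e_2e_3=\pm1$, so $\frac12[\xi,a]$ is Clifford multiplication by
$\mp\,\xi\times a$. Hence the connections have the form (3.4), and the
theorem is proved.

\medskip
{\bf Proof of Lemma 4.2.}
This is a pointwise version of the vanishing theorems for conformal Killing
tensors in \cite{DS,GPSU}. Let $u=U_k\not\equiv0$ be the top term in (b),
and suppose that $k\geq2$. Collect the terms of (2.2) that have the parity
of $k+1$ and make them homogeneous. We get the polynomial identity
$\sum_j|\xi|^{2j}(\nabla_\xi U_{k-2j})(\xi)=0$, which extends to complex
$\xi$. For $z=e_1+ie_2$, with $e_1,e_2$ any orthonormal pair, it gives
\[
(\nabla_zu)(z)=0. \tag{4.3}
\]
A nonzero harmonic polynomial is not divisible by $|\xi|^2$, so it cannot
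vanish at all such $z$. Hence the squared Hilbert--Schmidt norm
$|u(x,z)|^2$ has a positive maximum on the compact manifold of orthonormal
pairs. We work at a maximum point.

Varying $e_1$ and $e_2$ in directions orthogonal to both, we obtain
\[
\re\langle du_z(w),u(z)\rangle=0\quad
\mbox{for all complex}\quad w\perp e_1,e_2, \tag{4.4}
\]
where $du_z$ is the differential of the polynomial at $z$. Transporting the
pair in parallel along the geodesics with initial vectors $e_1$ and $e_2$,
we obtain
\[
\re\big\langle(\nabla_1\nabla_1u+\nabla_2\nabla_2u)(z),u(z)\big\rangle\leq0.
\tag{4.5}
\]
On the other hand, differentiate (4.3) in the direction $\bar z$ and apply
the Ricci identity. The result is
\begin{align*}
(\nabla_1\nabla_1u+\nabla_2\nabla_2u)(z)
&=-i\big([\nabla_1,\nabla_2]u\big)(z)\\
&=-i\big(F^2_{12}u(z)-u(z)F^1_{12}\big)+i\,du_z\big(R(e_1,e_2)z\big).
\end{align*}
Here $R(e_1,e_2)z=iK_{12}z+w$ with $w\perp e_1,e_2$, and $du_z(z)=ku(z)$.
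By (4.4), the left-hand side of (4.5) is therefore at least
\[
\big(k|K_{12}|-\|F^1_{12}\|-\|F^2_{12}\|\big)\,|u(z)|^2.
\]
This number is positive by (4.1), a contradiction.

\section{Isospectral deformations}

We now produce continuous families. No spin structure is needed. As before,
$U(x,\xi)$ will act differently on the components along $\xi$ and
orthogonal to $\xi$.

Regard the quaternions as complex $2\times2$ matrices, so that
$q^*q=|q|^2$ and $\tr(pq^*)=2\langle p,q\rangle$. For small $|t|$, choose
unit quaternions $u_1(t),u_2(t),u_3(t)$, smooth in $t$, such that
\[
jk\,\langle u_j,u_k\rangle=t\,(j^2-k^2)\quad\mbox{for}\quad
(j,k)=(1,2),\ (2,3),\ (3,1). \tag{5.1}
\]
This is possible because the prescribed Gram matrix is close to the
identity: one can take the columns of its positive square root. Sums over
the three pairs in (5.1) are denoted by $\sum'$.

Let $W={\mathbb C}^3\otimes{\mathbb C}^2$. Let $Z=\diag(1,2,3)$, and let
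$J$ be the $3\times3$ matrix all of whose entries are 1. Both act on the
first factor of $W$. For a constant $c>18$, the operators
\[
X=9n+J-(n-1)Z^2,\qquad Y=c+\frac{J-2Z^2}{n-2} \tag{5.2}
\]
are positive definite. Define operators on $W$ by
\[
B_0=X^{1/2},\qquad B_1=B_1(t)=\diag(u_1,2u_2,3u_3),\qquad B_2=Y^{1/2},
\]
and put $B_p=0$ for all other $p$. Only $B_1$ depends on $t$, and
\[
B_1^*B_1=B_1B_1^*=Z^2. \tag{5.3}
\]

Let $\Lambda^p$ be the bundle of complex $p$-forms. Let $\epsilon_\xi$ and
$\iota_\xi=\epsilon_\xi^*$ be exterior and interior multiplication by
$\xi$. On the bundle
\[
E=(\Lambda^0\oplus\Lambda^1\oplus\Lambda^2\oplus\Lambda^3)\otimes W,
\]
with the Levi-Civita connection $\nabla$, consider the unitary connections
$\nabla^t=\nabla+sA^t$. Here $s>0$ is a constant and
\[
A^t(\xi)=\epsilon_\xi\otimes B_p-\iota_\xi\otimes B_{p-1}^*
\quad\mbox{on}\quad\Lambda^p\otimes W. \tag{5.4}
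\]

\begin{Theorem}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq3$. The
constants $c$, $s$, and $t_0>0$ can be chosen so that the connections
$\nabla^t$, $|t|<t_0$, are pairwise essentially different and have
conjugate holonomies along every closed geodesic. If $g$ has constant
sectional curvature, then their Bochner Laplacians have the same
eigenvalues with the same multiplicities.
\end{Theorem}

{\bf Proof.}
We start with the holonomies. For a unit vector $\xi$, let
$\Lambda^p_\xi$ be the kernel of $\iota_\xi$ in $\Lambda^p$. The fiber of
$E$ is the orthogonal sum of $\Lambda^3_\xi\otimes W$, on which $A^t(\xi)$
vanishes, and of the spaces
\[
(\Lambda^p_\xi\otimes W)\oplus(\epsilon_\xi\Lambda^p_\xi\otimes W),
\quad p=0,1,2,\quad\mbox{on which}\quad
A^t(\xi)=\begin{pmatrix}0&-B_p^*\\ B_p&0\end{pmatrix}.
\]
Let $U(x,\xi)$ act on $\epsilon_\xi\Lambda^1_\xi\otimes W$ as the unitary
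operator $1\otimes B_1(t)B_1(0)^{-1}$, and as the identity on the
orthogonal complement. Then $U$ is $\nabla$-parallel along geodesics and
$A^t(\xi)U=UA^0(\xi)$. By (2.3), the holonomies are conjugate.

Next, assume that the sectional curvature is a constant $K$. On $p$-forms
we then have $\nabla^*\nabla=dd^*+d^*d-p(n-p)K$. Write
$\epsilon_i=\epsilon_{e_i}$ and $\iota_i=\iota_{e_i}$, and recall that on
$p$-forms
\[
\sum\epsilon_i\nabla_i=d,\quad\sum\iota_i\nabla_i=-d^*,\quad
\sum\epsilon_i\iota_i=p,\quad\sum\iota_i\epsilon_i=n-p.
\]
The form $A^t$ is parallel. So, by (2.4), the Bochner Laplacian acts on
sections of $\Lambda^p\otimes W$ as
\[
\Delta^t=dd^*+d^*d-2s\,(d\otimes B_p+d^*\otimes B_{p-1}^*)+C_p, \tag{5.5}
\]
where
\[
C_p=s^2\big(pB_{p-1}B_{p-1}^*+(n-p)B_p^*B_p\big)-p(n-p)K.
\]
By (5.3), no $C_p$ depends on $t$. By (5.2), each of $C_1$ and $C_2$ is the
sum of $s^2J$ and a real scalar.

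The Hodge decomposition splits $L^2(M;E)$ into an orthogonal sum of
finite-dimensional subspaces, independent of $t$ and invariant under
$\Delta^t$. They are of two kinds. A subspace of the first kind is
$\omega\otimes W$, where $\omega$ is a harmonic form or a coexact eigenform
of degree 3. On it, (5.5) does not depend on $t$. A subspace of the second
kind is $(\omega\otimes W)\oplus(\mu^{-1}d\omega\otimes W)$, where $\omega$
is a coexact form of degree $p\leq2$ with $d^*d\omega=\mu^2\omega$ and
$\mu>0$. On it, (5.5) is the matrix
\[
\mu^2+\begin{pmatrix}C_p&-2s\mu B_p^*\\-2s\mu B_p&C_{p+1}\end{pmatrix}.
\]
This matrix depends on $t$ only for $p=1$. After division by $s^2$, the
equality of the spectra is therefore a consequence of the following lemma.

\begin{Lemma}
For all real $\alpha,\beta,\nu$, the characteristic polynomial of
\[
L=\begin{pmatrix}\alpha+J&\nu B_1^*\\ \nu B_1&\beta+J\end{pmatrix}
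\]
does not depend on $t$.
\end{Lemma}

It remains to distinguish the connections, and here the metric is again
arbitrary. Fix a point and an orthonormal basis at it. The curvature of
$\nabla^t$ is $F^t_{ij}=R^E_{ij}+s^2G_{ij}$, where $R^E$ is the curvature
of $\nabla$ and $G_{ij}=[A^t_i,A^t_j]$.

\begin{Lemma}
If $c$ is sufficiently large, the real function
$\tau(t)=-\tr(G_{12}^4G_{13}^6)$ satisfies $\tau'(0)\neq0$.
\end{Lemma}

Fix such a $c$. The number
$-\re\tr\big((F^t_{12})^4(F^t_{13})^6\big)$ is a polynomial in $s$ with
coefficients smooth in $t$, and its term of top degree is $s^{20}\tau(t)$.
For large $s$, its derivative at $t=0$ is nonzero. It is then strictly
monotone on some interval $|t|<t_0$. Up to sign it is one of the invariants
(2.1), so the connections are pairwise essentially different. The theorem
is thus reduced to the two lemmas.

\medskip
{\bf Proof of Lemma 5.2.}
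Let $S:{\mathbb C}^2\oplus{\mathbb C}^2\to W\oplus W$ send $(v,v')$ to
$((v,v,v),(v',v',v'))$. Then $L=L_0+SS^*$, where $L_0$ is the direct sum of
the three blocks
\[
\begin{pmatrix}\alpha&\nu ju_j^*\\ \nu ju_j&\beta\end{pmatrix},
\qquad j=1,2,3.
\]
For large real $y$, put $w_j=\big((y-\alpha)(y-\beta)-\nu^2j^2\big)^{-1}$.
Then $\det(y-L_0)=(w_1w_2w_3)^{-2}$ and
\[
S^*(y-L_0)^{-1}S=
\begin{pmatrix}(y-\beta)f&\nu q^*\\ \nu q&(y-\alpha)f\end{pmatrix},
\qquad f=\sum_jw_j,\quad q=\sum_jjw_ju_j.
\]
Since $q$ is a quaternion,
\begin{align*}
\det(y-L)&=\det(y-L_0)\,\det\big(1-S^*(y-L_0)^{-1}S\big)\\
&=(w_1w_2w_3)^{-2}
\Big[\big(1-(y-\alpha)f\big)\big(1-(y-\beta)f\big)-\nu^2|q|^2\Big]^2.
\end{align*}
Only the term $\nu^2|q|^2$ could depend on $t$. But
$\nu^2(j^2-k^2)w_jw_k=w_j-w_k$, so (5.1) gives
\[
\nu^2|q|^2=\nu^2\sum_jj^2w_j^2+2t\,{\sum}'(w_j-w_k)=\nu^2\sum_jj^2w_j^2.
\]
This proves the lemma.

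\medskip
{\bf Proof of Lemma 5.3.}
Put $N_p=B_{p-1}B_{p-1}^*+B_p^*B_p$. By (5.3), these operators do not
depend on $t$. For $i\neq j$, formula (5.4) gives on $\Lambda^p\otimes W$
\[
G_{ij}=2\epsilon_i\epsilon_j\otimes B_{p+1}B_p
+2\iota_i\iota_j\otimes B_{p-2}^*B_{p-1}^*
-(\epsilon_i\iota_j-\epsilon_j\iota_i)\otimes N_p.
\]
Let $e_I$ be the basis form corresponding to a set $I$ of $p$ indices. The
operator $-G_{ij}^2$ preserves $e_I\otimes W$ and acts on it as
\[
\begin{array}{ll}
4(B_{p+1}B_p)^*B_{p+1}B_p&\mbox{if $I$ contains neither $i$ nor $j$,}\\[1mm]
N_p^2&\mbox{if $I$ contains exactly one of them,}\\[1mm]
4B_{p-1}B_{p-2}(B_{p-1}B_{p-2})^*&\mbox{if $I$ contains both.}
\end{array}
\]
By (5.3), only two of these operators depend on $t$. They are
$Q=4B_1^*YB_1$, in the first line with $p=1$, and $P=4B_1XB_1^*$, in the
third line with $p=2$. A set $I=\{l\}$ with $l\geq4$ contributes
$\tr Q^5=4^5\tr\big((YZ^2)^5\big)$ to $\tau$, which is independent of $t$.
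The other sets that involve $P$ or $Q$ are $\{2\}$, $\{3\}$, $\{1,3\}$, and
$\{1,2\}$. Hence, up to a term independent of $t$,
\[
\tau=\tr(N_1^4Q^3)+\tr(Q^2N_1^6)+\tr(N_2^4P^3)+\tr(P^2N_2^6). \tag{5.6}
\]

The operators $P$ and $N_1$ do not depend on $c$, while $Q$ and
$N_2=Y+Z^2$ are polynomials of degree one in $c$. So the first three terms
of (5.6) have degree at most four in $c$. Furthermore,
$P^2=16B_1XZ^2XB_1^*$, and $B_1$ commutes with $Z$. Thus $\tr P^2$ and
$\tr(P^2Z^2)$ do not depend on $t$. Expanding $N_2^6$ by (5.2), we obtain
\[
\tau'(0)=\frac{6c^5}{n-2}\,\frac{d}{dt}\Big|_{t=0}\tr(P^2J)+O(c^4).
\tag{5.7}
\]
For $j\neq k$, the entry of the $3\times3$ matrix $XZ^2X$ is
\[
m_{jk}=14+9n(j^2+k^2)-(n-1)(j^4+k^4).
\]
Up to a constant, $\tr(P^2J)$ equals
$64\sum'm_{jk}\,jk\langle u_j,u_k\rangle$. We use (5.1) and the equalities
$\sum'(j^2-k^2)=\sum'(j^4-k^4)=0$ to find
\begin{align*}
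\frac{d}{dt}\tr(P^2J)&=-64(n-1)\,{\sum}'(j^2-k^2)(j^4+k^4)\\
&=-64(n-1)(-51-485+656)\neq0.
\end{align*}
Together with (5.7), this proves the lemma.

\begin{thebibliography}{99}

\bibitem{Ab} R. Abraham, Bumpy metrics. In: {\it Global Analysis}, Proc.
Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 1--3.

\bibitem{AF} I. Agricola and T. Friedrich, Geometric structures of
vectorial type. {\it J. Geom. Phys.} 56 (2006), 2403--2414.

\bibitem{An} D. V. Anosov, On generic properties of closed geodesics.
{\it Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982), 675--709.

\bibitem{CL1} M. Ceki\'c and T. Lefeuvre, The holonomy inverse problem.
{\it J. Eur. Math. Soc.}; arXiv:2105.06376.

\bibitem{CL2} M. Ceki\'c and T. Lefeuvre, Isospectral connections,
ergodicity of frame flows, and polynomial maps between spheres.
arXiv:2209.11109.

\bibitem{CS} C. Croke and V. Sharafutdinov, Spectral rigidity of a compact
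negatively curved manifold. {\it Topology} 37 (1998), 1265--1273.

\bibitem{DS} N. Dairbekov and V. Sharafutdinov, On conformal Killing
symmetric tensor fields on Riemannian manifolds. {\it Siberian Adv. Math.}
21 (2011), 1--41.

\bibitem{De} P. Deift, Applications of a commutation formula.
{\it Duke Math. J.} 45 (1978), 267--310.

\bibitem{F} T. Friedrich, Der erste Eigenwert des Dirac-Operators einer
kompakten, Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung.
{\it Math. Nachr.} 97 (1980), 117--146.

\bibitem{Ga} M. Gaudin, Diagonalisation d'une classe d'hamiltoniens de
spin. {\it J. Physique} 37 (1976), 1087--1098.

\bibitem{GPSU} C. Guillarmou, G. Paternain, M. Salo, and G. Uhlmann, The
X-ray transform for connections in negative curvature.
{\it Comm. Math. Phys.} 343 (2016), 83--127; arXiv:1502.04720.

\bibitem{GK} V. Guillemin and D. Kazhdan, Some inverse spectral results for
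negatively curved 2-manifolds. {\it Topology} 19 (1980), 301--312.

\bibitem{Ku} R. Kuwabara, Isospectral connections on line bundles.
{\it Math. Z.} 204 (1990), 465--473.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, {\it Spin Geometry}.
Princeton Univ. Press, 1989.

\bibitem{LR} D. Long and A. Reid, Virtually spinning hyperbolic manifolds.
{\it Proc. Edinburgh Math. Soc.} 63 (2020), 305--313.

\bibitem{Mo} J. Moser, Geometry of quadrics and spectral theory. In:
{\it The Chern Symposium 1979}, Springer, 1980, 147--188.

\bibitem{NS} R. Novikov and V. Sharafutdinov, On the problem of
polarization tomography: I. {\it Inverse Problems} 23 (2007), 1229--1257.

\bibitem{P} G. Paternain, Transparent connections over negatively curved
surfaces. {\it J. Mod. Dyn.} 3 (2009), 311--333; arXiv:0809.4360.

\bibitem{Su} D. Sullivan, Hyperbolic geometry and homeomorphisms. In:
{\it Geometric Topology}, Academic Press, 1979, 543--555.

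\end{thebibliography}

\end{document}
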